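\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cL}{{\cal L}}
\newcommand{\tX}{\widetilde{X}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{co}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}

\def\pr{\noindent{\bf Proof. }}
\def\eop{\hspace*{\fill}$\Box$\medskip}

\title{Polarized embeddings of generalized hexagons and octagons over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A projective embedding of a generalized polygon is polarized if the points not opposite any given point lie in a hyperplane. By a theorem of Buekenhout and Lef\`evre, every embeddable finite thick generalized quadrangle is classical. We prove the corresponding theorem for polarized embeddings of hexagons and octagons over all sufficiently large prime fields, with no hypothesis on the dimension, the pencils or the automorphism group. There are exactly three such embeddings, namely the Weyl embeddings of dimension $7$, $14$ and $28$ of the hexagons of $G_2(p)$ and ${}^3D_4(p)$. We deduce that, for a large prime $p$, a finite thick generalized quadrangle, hexagon or octagon with $p+1$ points per line is Moufang if and only if the projectivities of a line form a subgroup of $\mathrm{PGL}(2,p)$.
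\end{abstract}

\section{Introduction}

\subsection{Projective, veronesean and polarized embeddings}

Let $\Gamma=(\cP,\cL)$ be a point-line geometry and $V$ a vector space. An injection of $\cP$ in $\PG(V)$ with spanning image is a {\em projective embedding} if it sends each line onto a line. In a {\em veronesean embedding} the lines are sent onto non-singular conics instead. The {\em dimension} of the embedding is $\dim V$. We identify points and lines with their images.

Write $d(x,y)$ for the distance in the collinearity graph and $x^\perp$ for the set of points at distance at most $1$ from $x$. Two points at maximal distance are {\em opposite}, and $H_x$ is the set of points not opposite $x$. A projective embedding is {\em polarized} if no $H_x$ spans $V$. It is {\em flat} if every $x^\perp$ lies in a projective plane.

A geometry of Lie type has natural embeddings in Weyl modules, and a central question of the theory is whether these account for all embeddings. Cardinali and Pasini \cite{CP} study this question for veronesean embeddings of orthogonal dual polar spaces, and they use the polarized property to recognize the spin embedding among the projective quotients. We consider the question in rank $2$. Here the geometries themselves are not classified, so the group has to be recovered from the embedding.

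\subsection{The polygons and their known embeddings}\label{known}

Throughout, $\Gamma$ is a finite thick generalized $2m$-gon of order $(p,t)$, with $p$ prime and $m\geq2$. Thus its incidence graph has diameter $2m$ and girth $4m$, each line has $p+1$ points, and the {\em pencil} of lines on a point has $t+1\geq 3$ members. We refer to \cite{VM} for the general theory. By Feit and Higman, $m\in\{2,3,4\}$. We have $p^{1/3}\leq t\leq p^3$ if $m=3$ and $p^{1/2}\leq t\leq p^2$ otherwise.

For $p>3$ the Moufang polygons of this kind are the quadrangles $W(3,p)$, $Q(4,p)$ and $Q^-(5,p)$ and three hexagons. We list the latter with their Weyl embeddings:
\begin{itemize}
\item[(a)] the split Cayley hexagon, of order $(p,p)$, in the $7$-dimensional module for $G_2(p)$;
\item[(b)] its dual, in the $14$-dimensional adjoint module for $G_2(p)$;
\item[(c)] the dual twisted triality hexagon, of order $(p,p^3)$, in the $28$-dimensional adjoint module for ${}^3D_4(p)$.
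\end{itemize}
In each of the six natural embeddings, two points are non-opposite exactly when they are orthogonal for an invariant bilinear form. So these embeddings are polarized.

Buekenhout and Lef\`evre \cite{BL} proved in 1974 that a finite thick generalized quadrangle with a projective embedding is classical. For hexagons, following work of Cameron and Kantor \cite{CK}, Thas and Van Maldeghem \cite{TVM1} proved:
\begin{quote}
(TVM) A flat and polarized projective embedding of a finite thick generalized hexagon is a natural embedding of a split Cayley or twisted triality hexagon. Over a field of odd prime order, it is (a).
\end{quote}
See \cite{SVM} for arbitrary fields. The paper \cite{TVM1} also treats either hypothesis alone in some small dimensions, and \cite{TVM2} determines the embeddings of maximal dimension of the dual split Cayley hexagon. All the classification results that we know assume flatness, a small dimension, or that the hexagon is already known. The embeddings (b) and (c) are not flat.

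\subsection{Results}

There is a constant $p_0$ such that the following two theorems hold for every prime $p>p_0$. They are proved in Sections \ref{sec3} and \ref{sec4}.

\begin{theorem}\label{T1}
Up to isomorphism, the only polarized projective embeddings over $\F_p$ of finite thick generalized hexagons are {\rm (a)}, {\rm (b)} and {\rm (c)}. No finite thick generalized octagon has a polarized projective embedding over $\F_p$.
\end{theorem}

If $L$ and $M$ are opposite lines, sending a point of $L$ to the nearest point of $M$ gives a bijection, called a {\em perspectivity}. The products of perspectivities leading from $L$ back to $L$ form the {\em group of projectivities} $\Pi(L)$.

\begin{theorem}\label{T2}
Let $\Gamma$ be a finite thick generalized quadrangle, hexagon or octagon with $p+1$ points per line, and let $L$ be a line. The following are equivalent.\\
(1) $\Gamma$ is Moufang.\\
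(2) $\Gamma$ has a polarized projective embedding.\\
(3) As a permutation group, $\Pi(L)$ is a subgroup of $\mathrm{PGL}(2,p)$.\\
If $\Gamma$ is not Moufang and $p+1$ is not a power of $2$, then $\Pi(L)$ contains the alternating group on $L$.
\end{theorem}

The last claim is an analogue of Grundh\"ofer's theorem on finite projective planes \cite{Gr}. It is the only one that depends on the classification of finite simple groups. For earlier results on quadrangles see \cite{BTVM}. Along the way we also show that, over prime fields, all projective and veronesean embeddings of these polygons, polarized or not, have bounded dimension (Corollary \ref{bounded}).

To prove Theorem \ref{T1} we first show that the points and lines of $\Gamma$ are essentially the rational points of two varieties of bounded degree. This combines the polynomial method (Dvir \cite{Dvir}; for the role of prime fields see Ellenberg and Hablicsek \cite{EH}) with the multiplicity estimates along chains of curves of Nadel, Campana and Koll\'ar--Miyaoka--Mori (see \cite[Chapter V]{Kollar}). It also needs a Nikodym-type bound, Lemma \ref{nik}, which is not ours. We then identify the varieties. In the non-flat case we construct a contact form, and pass from it to a nilpotent orbit in the spirit of Beauville \cite{Beau}.

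\subsection{Conjectures and problems}

{\bf Conjecture.} Over every finite field, a thick generalized polygon with a polarized projective embedding is Moufang.

\medskip\noindent
{\bf Problems.} (1) Our proof gives no value for $p_0$. Find one.\\
(2) Is $\Gamma$ still Moufang if its embedding is not assumed to be polarized?

\section{Preliminaries}

\subsection{Passing to a limit}

We argue by contradiction. Given counterexamples with $m$ fixed and primes $p_i\rightarrow\infty$, let $\Gamma$ be their ultraproduct and $\F$ the ultraproduct of the fields $\F_{p_i}$. From now on $p$ and $t$ are infinite hyperintegers, and ordinary integers are called {\em standard}. The field $\F$ has characteristic $0$, and we identify its algebraic closure with $\C$.

All the sets that we count are internal. We write $a=O(b)$, $a=o(b)$ or $a\sim b$ if $a/b$ is bounded, infinitesimal or infinitely close to $1$. A subset of $S$ is {\em negligible} if its size is $o(|S|)$, and {\em almost all} means all but a negligible set. By saturation, countably many negligible sets lie in a single one.

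Varieties are meant in the ordinary sense, so a variety over $\F$ is a limit of varieties of bounded complexity. {\em Irreducible} means irreducible over $\C$, and {\em general} refers to the Zariski topology. By Lang and Weil \cite{LW}, an irreducible $\F$-variety $X$ satisfies $|X(\F)|\sim p^{\dim X}$. We shall freely use the following consequences, for an $\F$-morphism of irreducible varieties. It is generically finite if it is injective on a non-negligible set of $\F$-points. It is dominant if its image contains such a set. If it is dominant, preimages of negligible sets are negligible. Recall also that the components of the Zariski closure of a set of $\F$-points are defined over $\F$.

\subsection{Paths}

A {\em path} of length $j$ is a sequence $(x_0,L_1,x_1,\dots,L_j,x_j)$ with consecutive terms incident, $x_{i-1}\neq x_i$ and $L_i\neq L_{i+1}$. For $j\leq m$ its ends have distance $j$. They determine it if $j<m$, while opposite points are joined by $t+1$ paths of length $m$. Every line has a unique point nearest to a given point. As $p$ and $t$ are infinite, we obtain $|\cP|\sim p^mt^{m-1}=O(p^{10})$ and the following properties, valid also in the dual of $\Gamma$.
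\begin{itemize}
\item[(P1)] The end of a random path of length $m$ from $x$ is uniformly distributed over the points opposite $x$, and these are almost all points.
\item[(P2)] For standard $j$, almost all paths of length $j$ from $z$ end at distance $\min(m,d(y,z)+j)$ from $y$.
\item[(P3)] In particular, if almost all paths of length $m-2$ from $z$ end in $H_y$, then $y\in z^\perp$.
\end{itemize}

\begin{lemma}\label{everywhere}
In a projective or veronesean embedding, a form of standard degree which vanishes at almost all points of $\cP$ vanishes on $\cP$.
\end{lemma}
\pr If it is non-zero at $x$, it has boundedly many zeros on each line through $x$. Repeat this $m$ times and apply (P1). \eop

\subsection{From polygons to varieties}

\begin{prop}\label{alg}
Let $S$ be the point-set of $\Gamma$ or of its dual, and call the corresponding lines blocks. Let $N$, $c$ and $\Delta$ be standard positive integers and suppose $S\subseteq\PG(N,\F)$. Suppose that to almost every block $b$ is attached, internally, an irreducible $\F$-variety $C_b$ of dimension $c$ and degree at most $\Delta$, such that $b$ and $C_b(\F)$ differ in $o(p^c)$ points.

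Then almost all of $S$ lies in an irreducible $\F$-variety $X$ whose dimension $k$ satisfies $p^k=O(|S|)$ and whose Hilbert function in degree $n$ is at most $\binom{m\Delta n+k}{k}$.
\end{prop}
\pr Take affine coordinates $x_1,\dots,x_N$ on a chart containing almost all of $S$. Call an internal polynomial {\em small} if its degree is $o(p)$. Let $R$ be the ring of small polynomials and $I$ the ideal of those vanishing at almost all points of $S$.

\smallskip\noindent{\em Step 1: the ideal $I$.}
A small polynomial either vanishes on $C_b$ or has $o(p^c)$ zeros in $C_b(\F)$. So, on almost every path of length $m$, it vanishes at all of the points or at none. By (P1), an element of $R\setminus I$ has a negligible set of zeros in $S$. Hence $I$ is prime. Also, each element of $I$ vanishes on almost all $C_b$.

Start from the flags $(x,b)$ with $x$ an affine point of $C_b$. Repeatedly delete any point or block which retains less than a quarter of its flags in the polygon. These deletions remove at most half of all flags, so a non-negligible set $S_0$ of points survives. If $g\in R$ is non-zero at a point of $S_0$, then it is non-zero at the ends of a non-negligible proportion of the paths of length $m$ from that point. Thus $I$ consists exactly of the small polynomials vanishing on $S_0$.

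\smallskip\noindent{\em Step 2: derivations.}
Let $N-k$ be the largest size of a Jacobian minor of elements of $I$ which is not in $I$. We may write such a minor as $h=\det(\partial g_l/\partial x_j)_{l,j>k}$, with $g_l\in I$. On $h\neq0$ the functions $x_1,\dots,x_k,g_{k+1},\dots,g_N$ are local coordinates. Let $\delta_1,\dots,\delta_k$ be the first $k$ coordinate vector fields. They are commuting derivations of $R[1/h]$. They preserve $I[1/h]$, because $\pm h\delta_ig$ is a Jacobian minor of $g,g_{k+1},\dots,g_N$ of size $N-k+1$.

If $k>0$, take a non-zero internal polynomial $g(x_1,\dots,x_k)$ of least degree vanishing on $S_0$. If $g$ were small, its partial derivatives $\delta_ig$ would vanish on $S_0$ and hence be zero. This is impossible, as $0<\deg g<p$. So $p=O(\deg g)$. The monomials of smaller degree are independent on $S_0$, whence $p^k=O(|S|)$.

For $x\in S_0$ with $h(x)\neq0$ and $g\in R[1/h]$, put
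\[
\tau_xg=\sum_\alpha (\delta^\alpha g)(x)\,s^\alpha/\alpha!\ \in\ \F[[s]],\qquad s=(s_1,\dots,s_k).
\]
Let $\mathrm{ord}_xg$ be the order of this series. We have $\tau_xg=g\circ\Phi$, where $\Phi=(\tau_xx_j)_{j}$ is the formal parametrization at $x$ of the locus $g_{k+1}=\dots=g_N=0$.

\smallskip\noindent{\em Step 3: transport of multiplicities.}
Fix standard $n$ and $\mu$. We claim that almost every flag $(x,b)$ has the following property.
\begin{quote}
$(*)$ If $\deg f\leq n$ and $\mathrm{ord}_xf>\mu+\Delta n$, then $\delta^\alpha f$ vanishes on $C_b$ for all $|\alpha|\leq\mu$.
\end{quote}
Let $R_0$ be the countable ring generated over $\mathbb{Q}$ by all the $\delta^\alpha x_j$. For almost all $x$, an element of $R_0$ vanishes at $x$ exactly when it lies in $I[1/h]$. Then $g(x)\mapsto\tau_xg$, for $g\in R_0$, is a well defined homomorphism on a subring of $\F$. It extends to a homomorphism $\sigma:\F\rightarrow\F[[s]]$ with $\sigma(a)\equiv a$ modulo $(s)$: fix the elements of a transcendence basis over that subring, and apply Hensel's lemma. Letting $\sigma$ act on coefficients, we have $\Phi^\sigma(r)=\Phi(s+r)$.

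We may assume that $x$ is a smooth point of $C_b$ and that the $g_l$ vanish on $C_b$. A formal parametrization of $C_b$ at $x$ then has the form $\gamma(w)=\Phi(\rho(w))$, with $w=(w_1,\dots,w_c)$ and $\rho(0)=0$. Let $U=\{g\circ\gamma\mid\deg g\leq n\}$, with basis $(u_i)$. By B\'ezout's theorem, non-zero elements of $U$ have order at most $\Delta n$. Consider
\[
G(s,w)=f(\gamma^\sigma(w))=(\tau_xf)(s+\rho^\sigma(w)).
\]
The first expression shows that $G$ is an $\F[[s]]$-combination of the $u_i^\sigma$, and $u_i^\sigma\equiv u_i$ modulo $(s)$. So, if $G\neq0$ has order $j$ in $s$, its coefficients of degree $j$ in $s$ belong to $U$, and its total order is at most $j+\Delta n$. The second expression shows that its total order exceeds $\mu+\Delta n$. Hence $G\in(s)^{\mu+1}$. The change of variables $(s,w)\mapsto(s+\rho^\sigma(w)-\rho(w),w)$ is invertible and preserves the ideal $(s)$. Therefore $(\tau_xf)(s+\rho(w))\in(s)^{\mu+1}$. This says that, for $|\alpha|\leq\mu$, the restriction of $\delta^\alpha f$ to $C_b$ vanishes at $x$ to every standard order.

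These restrictions lie in a space of standard dimension which does not depend on $x$ or $f$, and whose elements are quotients of small polynomials. Such a quotient is constant on $C_b$ if its differential is zero. Indeed it is then a $p$-th power, and its polar divisor has degree $o(p)$. Here it is essential that the field has prime order. By the Wronskian criterion \cite[II.1]{Kolchin}, a basis of this space has a non-zero generalized Wronskian on $C_b$. The Wronskian is again a quotient of small polynomials, so it is defined and non-zero at almost all $x\in C_b(\F)$. At such a point only the zero element of the space vanishes to every standard order. This proves $(*)$.

\smallskip\noindent{\em Step 4: conclusion.}
Given $n$, choose $x_0$ such that, along almost all paths of length $m$ from $x_0$, the flags satisfy $(*)$ for all $\mu\leq m\Delta n$. Let $\deg f\leq n$ and $\mathrm{ord}_{x_0}f>m\Delta n$. Applying $(*)$ $m$ times, we see that $f$ vanishes at the ends of almost all those paths, so $f\in I$. Hence the polynomials of degree at most $n$ span a space of dimension at most $\binom{m\Delta n+k}{k}$ modulo $I$.

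Let $X$ be the Zariski closure of $S_0$. By Step 1 it is irreducible and contains almost all of $S$. We have just bounded its Hilbert function, so $\dim X\leq k$. Equality holds because $p^k=O(|S|)$. \eop

\begin{co}\label{bounded}
The dimensions of the projective and veronesean embeddings over prime fields of finite thick generalized quadrangles, hexagons and octagons are bounded by an absolute constant.
\end{co}
\pr Since $|\cP|$ is bounded in terms of $p$, we may pass to the limit. Suppose $\dim V>\binom{18}{8}$. The secants of $\cP$ and the spans of the lines of $\Gamma$ cover $O(p^{21})$ points. So some quotient map onto a space of dimension $\binom{18}{8}+1$ has a kernel missing all of them. Apply Proposition \ref{alg} there, with $m\Delta\leq8$, $k\leq10$ and $n=1$. A hyperplane contains almost all of $\cP$, contrary to Lemma \ref{everywhere}. \eop

\section{Proof of Theorem \ref{T1}}\label{sec3}

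Throughout this section $m\in\{3,4\}$ and $\Gamma$ has a polarized embedding in $V$. By Corollary \ref{bounded}, $\dim V$ is standard. We use the same letter for a point and for a vector representing it, and we write $\hat L$ for the $2$-space of a line $L$.

\subsection{The pencils}

For $x\in\cP$ choose a non-zero $f_x\in V^*$ vanishing on $H_x$.

\begin{lemma}\label{hyp}
(1) The zero set of $f_x$ in $\cP$ is $H_x$.\\
(2) A linear form vanishing at almost all points of $H_x$ is a multiple of $f_x$.\\
(3) $\langle z^\perp\rangle\cap\cP=z^\perp$ for every $z\in\cP$.
\end{lemma}
\pr (1) Every line meets $H_x$. So a zero of $f_x$ outside $H_x$ propagates along all paths whose points avoid $H_x$. By (P1), (P2) and Lemma \ref{everywhere} we would get $f_x=0$.

(2) If $g$ is such a form, $g/f_x$ is constant on $L\setminus H_x$ for almost all lines $L$. By (P1) it takes a single value almost everywhere. Apply Lemma \ref{everywhere}.

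(3) If $y\in\langle z^\perp\rangle$ then $f_x(y)=0$ whenever $d(x,z)=m-2$. Apply (1) and (P3). \eop

The next lemma concerns an ordinary prime $p$. We recall its statement and the idea of its proof from work of 2026 on the finite field Nikodym problem (for the problem see \cite{LSW,HPVZ}). Having no published reference for it, we give a full proof.

\begin{lemma}\label{nik}
Let $X\subseteq\mathbb{A}^N$ be an irreducible variety over $\overline{\F}_p$ of dimension $k\geq1$ and degree $\Delta$, and let $S\subseteq X\cap\F_p^N$. Suppose that each $z\in S$ lies on an $\F_p$-line $l_z\subseteq X$ with $l_z\cap S=\{z\}$. Then $|S|=O(\Delta p^{k-\epsilon})$, where $\epsilon=2^{1-k}$ and the constant depends only on $N$.
\end{lemma}
\pr If $k=1$ then $|S|\leq1$. Let $k>1$ and put $r=\lceil p^\epsilon\rceil$, $a=r(p-1)-1$ and $b=(r+N)p$. Let $\eta$ be the affine Hilbert function of $X$. We have $\eta(a)\leq\Delta\binom{a+k}{k}$ by \cite{Chardin}, and $\eta(n)/\binom{n+N}{N}$ is non-increasing by Macaulay's growth bound. As $b/a=1+O(1/r)$, we get $\eta(b)-\eta(a)=O(\Delta r^{k-1}p^k)$.

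For $z\in X\cap\F_p^N$ put $J_z={\cal O}_{X,z}/\mathfrak{m}_z^r$. Then $\dim J_z\geq r^k/k!$. Modulo the $r$-th power of the ideal $(x_1^p-x_1,\dots,x_N^p-x_N)$, every polynomial is congruent to one of degree at most $b$. By the Chinese remainder theorem, $\sum_z\dim J_z\leq\eta(b)$. So either $|S|=O(\Delta p^k/r)$, and we are done, or $\sum_{z\notin S}\dim J_z<\eta(a)$.

In the latter case some $g$ of degree at most $a$ is non-zero on $X$ but zero in every $J_z$ with $z\notin S$. On each of the given lines it has $r(p-1)>a$ zeros, counted with multiplicity, so it vanishes there. The components of $X\cap\{g=0\}$ have dimension $k-1$ and total degree at most $\Delta a$. By induction, $|S|=O(\Delta a\,p^{k-1-2\epsilon})=O(\Delta p^{k-\epsilon})$. \eop

\begin{prop}\label{XY}
There are $c\in\{1,2,3\}$, an irreducible $\F$-variety $X\supseteq\cP$ of dimension $k=m+(m-1)c$, and an irreducible $\F$-variety $Y$ of lines of $X$ of dimension $k+c-1$, with the following properties.\\
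(1) $t\sim p^c$, and up to negligible sets $\cP=X(\F)$ and $\cL=Y(\F)$.\\
(2) For almost all $z\in\cP$, every $\F$-line through $z$ in $X\cap\langle z^\perp\rangle$ belongs to $\cL$.
\end{prop}
\pr Proposition \ref{alg} and Lemma \ref{everywhere} give $X\supseteq\cP$, of dimension $k$, with $p^k=O(|\cP|)$. By Lemma \ref{hyp}(3), a line violating (2) meets $\cP$ in $z$ alone. So (2) follows from Lemma \ref{nik}.

Thus almost every pencil is the set of $\F$-points of a variety of bounded complexity. Let its Zariski closure have $j$ components of maximal dimension $c$. Then $t\sim jp^c$, so $1\leq c\leq3$ and $|\cP|\sim j^{m-1}p^{m+(m-1)c}$. Since $p^k=O(|\cP|)$ and $|\cP|\leq|X(\F)|\sim p^k$, we get $k=m+(m-1)c$ and $j=1$.

Now Proposition \ref{alg} applies to the dual of $\Gamma$, in Pl\"ucker coordinates. As $|\cL|\sim p^{k+c-1}$, it yields $Y$. \eop

\subsection{Chains and the bilinear form}

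Let $Z$ be the variety of flags $(x,L)$ with $L\in Y$. After replacing $Z$ and $Y$ by smooth dense open subsets, we can factor the projection to $X$ as $Z\rightarrow\tX\rightarrow X$. Here the first map is smooth and surjective with irreducible fibres of dimension $c$, and the second is \'etale with image in the smooth locus of $X$. We keep $Z\rightarrow Y$ surjective, and regard $Z$ as an incidence relation between $\tX$ and $Y$.

For almost every $x\in\tX(\F)$, almost all $\F$-lines incident with $x$ belong to $\cL$. Points with this property have distinct images in $\cP$, since $t\sim p^c$. So $\tX(\F)$ and $\cP$ agree up to negligible sets.

Define {\em chains} in $(\tX,Y)$ just as paths in $\Gamma$, allowing them also to begin or end with a line. The chains of a given shape form an irreducible variety, being obtained by successive smooth fibrations with irreducible fibres. Its $\F$-points agree with the paths of that shape up to negligible sets. Hence:
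\begin{itemize}
\item[(C1)] Two general points are the ends of a general chain of length $m$. A general chain of length $m-1$ is determined by its ends up to finitely many choices. A general flag $(x_0,L)$ and a general line $M$ belong to a general chain $(L,x_0,L_1,\dots,x_{m-1},M)$.
\item[(C2)] A rational function on $\tX$ which is constant on general lines is constant. No proper integrable distribution on a dense open subset of $\tX$ is tangent to the general lines.
\end{itemize}
Indeed (C2) follows from (C1), since a general chain stays in one level set, or in one leaf.

\begin{lemma}\label{form}
There is a symmetric or alternating form $B$ on $V$ such that $B(x,\cdot)$ is a non-zero multiple of $f_x$ for almost all $x\in\cP$. It vanishes on the ends of every chain of length less than $m$, but not on those of a general chain of length $m$.
\end{lemma}
\pr By Lemma \ref{hyp}(2), for almost all $x\in\tX(\F)$ the ends of the chains of length $m-1$ from $x$ span $\ker f_x$. So there is a rational map $x\mapsto\phi_x$ from $\tX$ to $V^*$ with $\langle\phi_x\rangle=\langle f_x\rangle$ for almost all $x$.

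Let $L$ and $M$ be general lines. By (C1), the rational maps $x\mapsto M\cap\ker\phi_x$ on $L$ and $y\mapsto L\cap\ker\phi_y$ on $M$ are mutually inverse. Hence they have degree one. For general $a,b\in L$, the ratio $\phi_y(a)/\phi_y(b)$ is a coordinate of the point $L\cap\ker\phi_y$. So, as a function of $y\in M$, it has the same simple zero and simple pole as $\phi_a(y)/\phi_b(y)$. By (C2),
\[
R_{a,b}(y)=\frac{\phi_a(y)\,\phi_y(b)}{\phi_b(y)\,\phi_y(a)}
\]
does not depend on $y\in\tX$. Multiplying along a chain, we get the same for any general pair $a,b\in\tX$.

Fix a general $\F$-point $b$ and rescale $\phi_y$, for each vector $y$, so that $\phi_y(b)=\phi_b(y)$. Then $\phi_y(a)=\lambda(a)\phi_a(y)$ for some function $\lambda$. The right side is linear in $y$ and the vectors $a$ span $V$. Thus $\phi_y=B(y,\cdot)$ with $B$ bilinear. Finally $\lambda(a)\lambda(y)=1$, so $\lambda$ is a constant $\pm1$. The claims on chains hold for almost all $\F$-chains, and so follow by density. \eop

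\begin{lemma}\label{exact}
After shrinking $Y$, $Z$ and $\tX$, we have $Y(\F)\subseteq\cL$. Consequently $\tX(\F)$ injects in $\cP$, every $\F$-chain is a path, and $B(x,\cdot)$ is a non-zero multiple of $f_x$ for every $x\in\tX(\F)$.
\end{lemma}
\pr We may assume $B(x,\cdot)\neq0$ for all $x\in\tX$. Consider chains $(L_0,x_0,L_1,\dots,L_{2m})$ with $L_0$ fixed. By (C1), for $L_0$ in a dense open subset of $Y$, each of $L_m,\dots,L_{2m}$ defines a dominant map to $Y$. If $L_0$ is an $\F$-line in that subset, these lines therefore belong to $\cL$ for almost all $\F$-chains.

Suppose $L_0\notin\cL$. Take the largest $j$ such that $L_j\notin\cL$ for a non-negligible set of $\F$-chains; then $j<m$. Some value $M\notin\cL$ of $L_j$ has two distinct $\F$-points $y,z$ from which almost all $\F$-chains of length $m-1$ are paths. By counting, these are almost all the paths from $y$ and $z$. By Lemma \ref{hyp}(2), $B(y,\cdot)$ is a multiple of $f_y$. As $M\in Y$, it vanishes at the ends of almost all paths of length $m-2$ from $z$. By (P3), $y\in z^\perp$. So $M\in\cL$, a contradiction. The other claims follow from $t\sim p^c$ and Lemma \ref{hyp}(2). \eop

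\subsection{The case of octagons}

Let $m=4$, so that $t\leq p^2$. The Feit--Higman conditions \cite[\S6.5]{BCN} say that $2pt$ is a square and that
\begin{equation}\label{mult}
\frac{p^4(1+pt)(1+p^2t^2)}{(p+t)(p^2+t^2)}
\end{equation}
is an integer, being the multiplicity of the eigenvalue $-t-1$ of the collinearity graph. In particular $t=pw$ with $w$ even. This excludes $t\sim p$. Hence $c=2$ and $k=10$.

By (C1), a smooth projective model of $\tX$ has trivial Albanese variety. So its Betti numbers $b_1$ and $b_{19}$ vanish, and Deligne's theorem \cite{Deligne} gives $|\tX(\F)|=p^{10}+O(p^9)$. By Lemma \ref{exact} this is at most $|\cP|=p^4t^3(1+O(1/p))$. Therefore $p=w+a$ with $a\geq0$ standard.

By (\ref{mult}), $1+w^2$ divides $p(1+p^2w)(1+p^4w^2)$. Substitute $p=w+a$. Since $w$ is infinite, the divisibility holds between polynomials in $w$. Evaluating at $w=\sqrt{-1}$ gives $|a+\sqrt{-1}|=1$, so $a=0$. Then $2pt=2p^3$ is not a square. This contradiction disposes of octagons.

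\subsection{Hexagons: the flat case}

From now on $m=3$ and $k=2c+3$. We work over $\C$, on the cone of non-zero vectors over $\tX$. Let $T_x\subseteq V$ be its tangent space at $x$, of dimension $2c+4$. Let $K_x$ be the cone swept out by the lines incident with $x$, of dimension $c+2$, and let $D_x\subseteq T_x$ be its span. By Lemma \ref{form}, $B(D_x,D_x)=0$.

\begin{prop}\label{flat}
If $B(D_x,T_x)\neq0$ for general $x$, then the embedding is {\rm (a)}.
\end{prop}
\pr {\em Step 1: $c=1$.} Let $x,u,z$ be the points of a general $\F$-chain of length $2$. The form $B(u,\cdot)$ vanishes on $D_z$ but not on $T_z$, while $B(x,\cdot)$ does not vanish on $D_z$. So these forms cut out a subvariety of $\tX$ which is smooth of dimension $k-2$ at $z$. Its component through $z$ is defined over $\F$. By Lemma \ref{exact} its $\F$-points lie in $H_x\cap H_u$. This set consists of the points collinear with a point of the line $xu$, and has size $\sim p^2t$. Thus $2c+1\leq c+2$. So $c=1$ and $\dim T_x=6$.

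\smallskip\noindent{\em Step 2: the distribution $D^\perp_x=\{v\in T_x\mid B(v,D_x)=0\}$ has rank at most $4$.}
Otherwise it is the kernel of a $1$-form $\vartheta$. On the variety of bases $(u,z)$ of lines of $Y$ we have $B(u,dz)=-B(du,z)$. Hence the conditions $dz\in D^\perp_z$ and $du\in D_u^\perp$ define the same distribution. The flow $(u,z)\mapsto(u+\tau z,z)$ preserves the first condition, hence the second. This means $d\vartheta(z,D_u^\perp)=0$ at $u$. So the lines are tangent to the characteristic distribution of $\vartheta$, which is proper and integrable. This contradicts (C2).

\smallskip\noindent{\em Step 3: $\dim D_x=3$.}
Otherwise $D=D^\perp$ has rank $4$. Let $\nabla$ be the ordinary derivative in $V$. For sections $a,b,e$ of $D$ put $\psi(a,b,e)=B(\nabla_ab,e)$. Since $B(D,D)=0$, this is a tensor. It is skew in $b,e$ if $B$ is symmetric, and symmetric in $b,e$ if $B$ is alternating. It vanishes when an argument is $x$, so it is defined on the $3$-space $D_x/\langle x\rangle$. Moreover
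\[
B([a,b],e)=\psi(a,b,e)-\psi(b,a,e).
\]
The lines on $x$ form an irreducible curve $C$ spanning the plane $\PG(D_x/\langle x\rangle)$. For $a\in C$ we have $\psi(a,a,\cdot)=0$, because the constant vector $a$ stays in $D$ along its line. We shall show that $D$ is integrable, contrary to (C2).

Let $B$ be symmetric. Then $\psi(a,b,e)=\det(Aa,b,e)$ for a linear map $A$. All points of $C$ are eigenvectors, so $A$ is a scalar $\lambda$, and $B([a,b],e)=2\lambda\det(a,b,e)$. As $T/D$ has rank $2$, this forces $\lambda=0$. Thus $[D,D]\subseteq D^\perp=D$.

Let $B$ be alternating. Then $B(x,T_x)\neq0$, since otherwise the exterior derivative of $B(x,dx)$ would give $B(T,T)=0$. So $x$ and a general $a\in C$ induce a basis of $(T_x/D_x)^*$. Let $b$ be tangent to $C$ at $a$. Differentiating $\psi(a,a,e)=0$ along $C$ and then putting $e=a$, we get $\psi(b,a,a)=-\psi(a,b,a)=-\psi(a,a,b)=0$. So $[a,b]$ is orthogonal to $a$ and $x$, and lies in $D$. The tangent lines $a\wedge b$ span $\bigwedge^2(D_x/\langle x\rangle)$, as $C$ is not a line. Again $[D,D]\subseteq D$.

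\smallskip\noindent{\em Step 4: flatness.}
Now $D_u$ is a plane contained in $X$. So $z\in T_x$ for a general chain with points $x,u,z$, whence $\ker B(x,\cdot)\subseteq T_x$ and $\dim V\leq7$. The projection of $X$ from the radical of $B$ is injective on $\tX(\F)$, hence generically finite. So the radical meets $T_x$ trivially, and is therefore zero.

Call $x\in\cP$ {\em bad} if $B(x,\cdot)$ is not a multiple of $f_x$. If $x$ is bad, Lemma \ref{hyp}(2) gives $B(x,y)\neq0$ for a non-negligible proportion of the $y\in H_x$. These $y$ are bad, since $f_y(x)=0$. Repeat the argument from each $y$. A random point of $H_y$, for random $y\in H_x$, is almost uniformly distributed in $\cP$, by (P2) and distance-regularity. So the bad points would not be negligible, contrary to Lemma \ref{form}.

Thus no point is bad. Every $\langle x^\perp\rangle$ is then totally isotropic, so has dimension at most $3$. The embedding is flat, and (TVM) applies. \eop

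\subsection{Hexagons: the contact case}

For the rest of this section we assume $B(D_x,T_x)=0$. Throughout, $L$ is a general line of $Y$ and $u$ a general vector of $\hat L$. A tangent vector to the variety of bases of lines of $Y$, at a basis of $\hat L$, is regarded as a linear map $\hat L\rightarrow V$ and called a {\em deformation} of $L$.

\begin{lemma}\label{deform}
The space of deformations of $L$ is $\mathrm{Hom}(\hat L,W)\oplus E$, where $\hat L\subset W=W_L\subset V$ and $\dim W=\dim E=c+2$. We have $T_u=W\oplus E(u)$, and $W$ is the tangent space of $K_u$ along $L$. For another general line $M$ on $u$ we have $W_L\cap W_M=\langle u\rangle$. The image $\overline K_u$ of $K_u$ in $T_u/W\cong E$ is a hypersurface.
\end{lemma}
\pr Let $z\in\tX(\F)$ and $y\in T_z\cap\cP$. Then $B(D_z,y)=0$, so $y\in z^\perp$ by (P3). Let $Y'\supseteq Y$ be an irreducible $\F$-variety of lines of $X$. Almost all its $\F$-lines contain two points of $\tX(\F)$, and hence belong to $\cL$. So $\dim Y'=\dim Y$.

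On a resolution of $X$, the line $L$ lifts to a free rational curve \cite[II.3]{Kollar}, with normal bundle $\cal N$, say. This curve is a smooth point of the Hilbert scheme. The unique component containing the lifts is defined over $\F$, and its general members map to lines. By the previous paragraph, $h^0({\cal N})=\dim Y=k+c-1$. As $\cal N$ is globally generated and injects in $(V/\hat L)\otimes{\cal O}(1)$, we get ${\cal N}={\cal O}(1)^c\oplus{\cal O}^{c+2}$. Define $W$ by letting $(W/\hat L)\otimes{\cal O}(1)$ be the image of ${\cal O}(1)^c$, and lift the sections of ${\cal O}^{c+2}$ to obtain $E$. The claims on $T_u$ and $K_u$ follow, as the sections of $\cal N$ vanishing at $u$ lie in ${\cal O}(1)^c$.

A vector of $W_L\cap W_M$ outside $\langle u\rangle$ would give a non-zero infinitesimal deformation of a chain $(x,L,u,M,z)$ fixing $x$ and $z$, contrary to (C1). So the projection of $K_u$ to $T_u/W_L$ has rank $c+1$ along $M$. \eop

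For $x,u\in\hat L$ and $e,e'\in E$ put $b_{x,u}(e,e')=B(e(x),e'(u))$. The $1$-form $B(x,du)$ vanishes on the variety of bases. Taking its exterior derivative, we see that $b_{x,u}$ is a symmetric form on $E$. Hence $b_{x,u}=\pm b_{u,x}$, according as $B$ is symmetric or alternating.

Consider a chain with points $x_0,\dots,x_3$ and middle line $L$, with $x_1,x_2$ general. Write $x_0\equiv e(x_1)$ and $x_3\equiv e'(x_2)$ modulo $W$. Since $W\subseteq D_u$ is orthogonal to $T_u$ for general $u$,
\begin{equation}\label{ends}
B(x_0,x_3)=b_{x_1,x_2}(e,e'),\qquad e\in\overline K_{x_1},\quad e'\in\overline K_{x_2}.
\end{equation}
By Lemma \ref{exact}, this is non-zero for every such $\F$-chain.

\begin{lemma}\label{theta}
$B$ is symmetric, and $b_{u,u}=\theta_u^2$ for an injective linear map $u\mapsto\theta_u$ from $\hat L$ to $E^*$.
\end{lemma}
\pr Suppose that $B$ is alternating. Then $b_{x,u}=\det(x,u)\,q$ for a non-zero symmetric form $q$. Let $z\in K_u$ be general, with $z\equiv e(u)$ modulo $W$, and take a curve of bases $(x(\tau),u+\tau z)$. Both $x(\tau)$ and $z$ lie in $D_{u+\tau z}$, so $B(x(\tau),z)=0$. Differentiating gives $q(e,e)=0$. Thus all the $\overline K_u$ lie in the quadric $q=0$.

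Take $L$ and $E$ defined over $\F$. That quadric has $O(p^c)$ projective $\F$-points. By Lemma \ref{deform}, for almost every $\F$-point $u$ of $L$ the $\F$-lines on $u$ map to at least $\epsilon p^c$ of them, with $\epsilon>0$ standard. So two distinct points $x_1,x_2$ give a common image. The corresponding $\F$-chain has $B(x_0,x_3)=0$ by (\ref{ends}), a contradiction.

So $B$ is symmetric, and $b_{x,u}$ is the polarization of the non-zero quadratic map $u\mapsto b_{u,u}$. The radical of $b_{u,u}$ contains the hypersurface $\overline K_u$, so $b_{u,u}$ has rank one. Write $b_{u,u}=\lambda(u)\theta_u^2$, where $\theta_u$ is polynomial in $u$ with coprime coordinates and $\deg\lambda+2\deg\theta=2$. If $\theta_u$ were constant, it would vanish on every $\overline K_u$, and (\ref{ends}) would be zero. So it is linear and nowhere zero, and we can absorb the constant $\lambda$. \eop

Thus the restriction of $B$ to $T$ is the square of a $1$-form $\theta$, defined up to sign. We replace $\tX$ by the irreducible cover, of degree at most two, on which $\theta$ is defined. By Lemma \ref{theta} general lines lift to this cover, with $\theta(w+e(u))=\theta_u(e)$ at $u$, for $w\in W$. So chains lift as well. Property (C1) persists for dimension reasons, and hence so does (C2). Put $\omega=d\theta$. As $\theta$ is homogeneous of degree one and $\theta(u)=0$ at $u$, we have $\omega_u(u,\cdot)=\theta$.

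\begin{lemma}\label{ham}
The form $\omega$ is non-degenerate. For $f\in V^*$ define a vector field $\xi_f$ by $\omega(\xi_f,\cdot)=f|_T$. Then the restriction of $\xi_f$ to $\hat L$ is a linear map, and it is a deformation of $L$.
\end{lemma}
\pr Consider the map $(u_1,u_2)\mapsto a_1u_1+a_2u_2$ on the variety of bases. The pull-back of $\theta$ is linear in $(a_1,a_2)$, hence so is that of $\omega$. Thus $\omega_u(\alpha(u),\alpha'(u))$ is linear in $u$ for any two deformations $\alpha,\alpha'$. Apply this to elements of $E$ and to the maps $u\mapsto\lambda(u)w$, where $w\in W$ and $\lambda\in\hat L^*$ is arbitrary. We find that
\begin{itemize}
\item $\omega_u(W,W)=0$;
\item $\omega_u(w,e(u))$ does not depend on $u$;
\item $\omega_u(e(u),e'(u))$ is linear in $u$.
\end{itemize}
In particular $\omega_u(x,e(u))=\omega_x(x,e(x))=\theta_x(e)$ for $x\in\hat L$. In (\ref{ends}) we have $\theta_{x_1}(e)=\theta_{x_2}(e')=0$, so that formula becomes
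\begin{equation}\label{prod}
2B(x_0,x_3)=\theta_{x_2}(e)\,\theta_{x_1}(e')=\omega_{x_1}(x_2,x_0)\,\omega_{x_2}(x_1,x_3).
\end{equation}

Let $u$ lie over a general $\F$-point. Then $\omega_u$ is defined over $\F$ up to a scalar. The map $a\mapsto\omega_u(a,\cdot)$ is injective on the $\F$-vectors of a dense open subset of $K_u$. Indeed, if $a$ and $a'$ lie on different lines then $\omega_u(a,a')\neq0=\omega_u(a',a')$ by (\ref{prod}). If they lie on the same line, use the injectivity of $x\mapsto\theta_x$. So this linear map is generically finite on $K_u$, hence injective on the general tangent space $W$. It follows that the pairing of $W$ with $E$ is perfect, and $\omega$ is non-degenerate.

Write $\xi_f(u)=w_u+e_u(u)$ with $w_u\in W$ and $e_u\in E$. Pairing with $W$ shows that $e_u$ is constant. Pairing with $E(u)$ then shows that $w_u$ is linear in $u$. \eop

\begin{prop}\label{adjoint}
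Over $\C$, the space $V$ is a simple Lie algebra and $X$ is its variety of long root elements.
\end{prop}
\pr Fix $f\in V^*$ and put $\Psi(x,y)=B(\xi_f(x),y)+B(x,\xi_f(y))$. By Lemma \ref{ham}, $\xi_f$ induces a vector field on the variety of chains. Hence $\Psi$, like $B$, vanishes on the ends of chains of length $2$. For general $x$ and $M$, the functions $\Psi(x,\cdot)$ and $B(x,\cdot)$ are linear on $\hat M$, and by (C1) they have a common zero on $M$. So $\Psi/B$ is constant along general lines in either variable. By (C2), $\Psi=\kappa B$ with $\kappa\in\C$.

Differentiating in both variables at $x=y$, we see that the Lie derivative of $\theta^2$ along $\xi_f$ is $\kappa\theta^2$. On the other hand $\theta(\xi_f)=-f$, so $\xi_f$ preserves $\theta$ by Cartan's formula. Thus $\Psi=0$.

Put $g_v=B(v,\cdot)$ and $\mathfrak g=\{g_v\mid v\in V\}\subseteq V^*$. Let $\{f,g\}=g\circ\xi_f$ be the Poisson bracket of $\omega$. The identity $\Psi=0$ reads
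\begin{equation}\label{bracket}
\{g_x,f\}=g_{\xi_f(x)}\qquad\mbox{for general } x \mbox{ and all } f\in V^*.
\end{equation}
So $\mathfrak g$ is a Lie algebra, on which $V^*$ acts by derivations. For $v\in T_x$, the restriction of $g_v$ to $T_x$ is $\theta(v)\theta$, whence $\xi_{g_v}(x)=\theta(v)x$. Taking $v=\xi_f(x)$, we obtain
\begin{equation}\label{extremal}
\{g_x,\{g_x,f\}\}=-f(x)\,g_x.
\end{equation}
By (\ref{extremal}), $\mathfrak g$ is not abelian and any non-zero ideal contains $g_x$ for general $x$. So $\mathfrak g$ is simple. Its derivations are inner, so each $f\in V^*$ differs from an element of $\mathfrak g$ by a form commuting with $\mathfrak g$. Such a form is zero by (\ref{extremal}). Hence $V\cong V^*=\mathfrak g$.

For general $x$, (\ref{extremal}) shows that $\mathrm{ad}\,x$ is nilpotent and that its square has rank one. For an $\mathfrak{sl}_2$-triple containing $x$, the top eigenspace of the semisimple element is therefore $\C x$. So $x$ is a highest root vector. By (\ref{bracket}), $T_x=[\mathfrak g,x]$. Hence $X$ is the whole orbit of $\langle x\rangle$. \eop

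We can now finish the proof of Theorem \ref{T1}. The variety $X$ has dimension $5$, $7$ or $9$, so $\mathfrak g$ has type $A_n$ or $C_n$ with $3\leq n\leq5$, or $G_2$, $B_3$ or $D_4$. The lines through a point of such a variety are known \cite{LM}. In type $C_n$ there are none. In type $A_n$ they fill two linear spaces, contrary to $W_L\cap W_M=\langle u\rangle$. In types $G_2$, $B_3$ and $D_4$ they form respectively a twisted cubic, the Segre product of a line and a conic, and the Segre product of three lines. By Proposition \ref{XY}(2), for almost all $z$ every $\F$-line of $X$ through $z$ belongs to $\cL$.

Returning to the finite fields, the connected stabilizer of $X$ is a simple group over $\F_p$ of one of the last three types, and $V$ is its adjoint module. Suppose that the type is $B_3$, or that it is $D_4$ and Frobenius does not permute the three factors cyclically. Then Frobenius preserves a linear factor. So there is a plane $\pi$ on $z$ in which all the $\F_p$-lines on $z$ belong to $\cL$. As $t>p$, we can take a path of length $2$ from $z$ whose first line is not in $\pi$. If $x$ is its end, then $\pi\cap H_x=\{z\}$. But $f_x$ vanishes on a line of $\pi$, a contradiction.

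Hence the group is $G_2(p)$ or ${}^3D_4(p)$, and the $\F_p$-points and $\F_p$-lines of $X$ form the hexagon (b) or (c). It contains $\Gamma$ and has the same order, so it equals $\Gamma$. Theorem \ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}\label{sec4}

By \cite{BL} and Theorem \ref{T1}, (2) implies (1). In the six Moufang polygons of Subsection \ref{known}, a perspectivity sends $x\in L$ to the point of $M$ orthogonal to $x$, so it is linear. Thus (1) implies (3).

Assume (3). Any two lines are related by a product of perspectivities. So each line $M$ can be identified with $\PG(\hat M)$, for a $2$-space $\hat M$, in such a way that all perspectivities are linear. For $a\in\cP$ let $\lambda_a$ be a linear form on $\hat M$ with zero set $M\cap H_a$.

For a set $A$ of points of standard size, let $U_A$ be the set of points opposite all members of $A$. By (P1) and (P2), any two points of $U_A$ are joined by a walk of length $2m$ in the collinearity graph induced on $U_A$. Given $a,b\in A$, say that a function $U_A\rightarrow\F^*$ has {\em type $a/b$} if on every line meeting $U_A$ it is a constant multiple of $\lambda_a/\lambda_b$. By connectedness, such a function is unique up to a scalar.

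\begin{lemma}
For all $a,b\in\cP$ there is a function $h_{a,b}$ of type $a/b$ on $U_{\{a,b\}}$.
\end{lemma}
\pr First let $a$ and $b$ be distinct points of a line $L$. Choose a coordinate on $L$ with its zero at $a$ and its pole at $b$, and let $h_{a,b}(y)$ be the coordinate of the point of $L$ nearest to $y$. On a line opposite $L$ this has the required form, as perspectivities are linear. On any other line $M$ meeting $U_{\{a,b\}}$ it is constant, and $M\cap H_a=M\cap H_b$.

In general, fix $y_0\in U_{\{a,b\}}$. Take a walk of length $2m$ from $a$ to $b$ whose set $A$ of points lies in $U_{\{y_0\}}$. Multiplying along it gives a function of type $a/b$ on $U_A$, which we normalize to be $1$ at $y_0$. By uniqueness, these functions agree on overlaps. Any two points $y,y'$ of $U_{\{a,b\}}$ lie in a common $U_A$, since the walk can be chosen in $U_{\{y_0,y,y'\}}$. So the functions glue to one of type $a/b$. \eop

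Fix a point $o$ and the functions $h_{a,o}$, with $h_{o,o}=1$. Scale each $h_{a,b}$ to agree with $h_{a,o}/h_{b,o}$ on $U_{\{a,b,o\}}$. By uniqueness, $h_{a,b'}=h_{a,b}h_{b,b'}$ on $U_{\{a,b,b'\}}$. Extend $h_{a,b}$ by zero on $H_a\setminus H_b$. For $y\in\cP$ choose $b$ opposite $y$ and put
\[
\varepsilon(y)=\langle (h_{a,b}(y))_{a\in\cP}\rangle\ \in\ \PG(\F^{\cP}).
\]
This point does not depend on $b$. Its $a$-th coordinate vanishes exactly when $y\in H_a$. Since $H_y$ determines $y$, the map $\varepsilon$ is injective. For a line $M\not\subseteq H_b$, its restriction to $M\setminus H_b$ is induced by a linear map on $\hat M$. The maps for different $b$ agree on at least $p-1\geq3$ points of $M$, and so coincide projectively. Thus $\varepsilon(M)$ is a full line, and $\varepsilon$ is a polarized projective embedding in the span of its image. This proves (2).

Finally, $\Pi(L)$ is $2$-transitive \cite{Knarr} of degree $p+1$, so it contains a $p$-cycle. By \cite[Theorem 1.2]{Jones}, a primitive group of degree $p+1>24$ containing a $p$-cycle contains the alternating group, or lies in $\mathrm{PGL}(2,p)$, or is of affine type. In the last case $p+1$ is a power of $2$. The proof of Theorem \ref{T2} is complete.

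\end{document}
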